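# Informational Puts in General Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study full implementation by information design in large games with staggered moves. Payoffs need not be supermodular, and the designer's objective need not be monotone. The designer recommends a course of play and withdraws once disobedience exceeds a secret tolerance, except in rare events where her advice is dominant. If dominance states are sufficiently rich, then (i) with observed play and a finite horizon, every equilibrium outcome of every information structure, public or private, is approximately the *unique* equilibrium outcome of a public policy; and (ii) with unobserved play and any horizon, private recommendations do the same for every Bayes correlated equilibrium. In both cases there is no multiplicity gap for any continuous objective.

## 1 Introduction

Large populations rarely act all at once. Creditors roll over debt as it matures, consumers pick a platform as they enter a market, and drivers choose a route as they leave home. Each cares about an uncertain state and about what others will do. Some of these interactions feature *complements*, some *substitutes*, and many both. Policymakers' aims are equally varied. A central bank wants nobody to run, while a competition authority may want two platforms to split a market that is prone to tip.

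What can information achieve in such settings? If the policymaker selects the equilibrium, the answer is given by linear obedience constraints (Bergemann and Morris, 2016). If she must succeed in *every* equilibrium, static games generally allow her less (Morris, Oyama, and Takahashi, 2024). Koh, Sanguanmoo, and Uzui (2024, henceforth KSU) discovered that dynamic information can close this *multiplicity gap*. Their result concerns identical players with two actions and strategic complements, and a designer who wants the largest equilibrium.

We show that none of this order structure is needed. Our main result (Theorem 1) and its companion (Theorem 3) describe the value, form, and reach of dynamic information.

1. **Value: full implementation is as permissive as partial implementation.** Take a finite-horizon game with finitely many populations and actions, smooth path-dependent payoffs, and rich dominance states. Every obedient outcome is a limit of outcomes that public information implements uniquely. The target may be mixed, unstable, random, or state-dependent.

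2. **Form: a secret tolerance.** The designer reads out recommendations and tracks cumulative disobedience. She falls silent when it crosses a hidden exponential threshold, unless she is a rare *firm* type whose advice is dominant. In equilibrium nobody disobeys and she never withdraws.

3. **Reach: private information.** If players observe aggregate play, private signals add nothing. This settles a question left open by KSU. If only the designer observes play, private recommendations uniquely implement, approximately, every Bayes correlated equilibrium.

For an infinite horizon with observed play, Theorem 2 covers every target that eventually settles on a pure profile. It also covers every target in the game of KSU when both actions have a dominance state, and every target in any game once an arbitrarily unlikely set of states is added. Throughout we assume that the designer commits; we do not extend the sequential optimality result of KSU.

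**Related Literature.** The closest paper is KSU, and we borrow its central idea: small pieces of off-path good news can be chained until beliefs reach a dominance region. Our tolerance is a continuous version of the conclusive-bad-news policy discussed in their Section 3. Their argument bounds play from below along a monotone path. For general targets we must instead build a dominance region that moves with the target, and handle targets at which players are indifferent.

Static adversarial information design has been studied mostly under complementarities (Mathevet, Perego, and Taneva, 2020; Morris, Oyama, and Takahashi, 2024; Inostroza and Pavan, 2025). So has its sequential counterpart (Basak and Zhou, 2020; Sato, 2023). Koessler, Scarsini, and Tomala (2025) fully implement Bayes correlated equilibria of nonatomic games with a strictly concave potential, where every information structure already has a unique outcome. Doval and Ely (2020) and Makris and Renou (2023) treat general dynamic games under favorable selection. Kuwahara, Mikami, and Yamamoto (2026) replace private by public signals through a different channel, encryption by players' types.

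Our result also resembles the structure theorems of Weinstein and Yildiz (2007, 2013), which select outcomes by perturbing belief hierarchies. Here the prior is common and closeness is measured ex ante, where static selection faces the limits found by Kajii and Morris (1997). The firm designer plays the role of a commitment type (Fudenberg and Levine, 1989). Eliminating deviations in small slices goes back to Abreu and Matsushima (1992).

## 2 Model

**Environment.** The state $\theta$ lies in a finite set $\Theta$ and has a full-support prior $\mu_0$. Dates are $t\in[0,T)$ with $T\le\infty$. There is a finite set $I$ of populations, with finite action sets $A_i$. At each date a unit flow of negligible players from each population moves.

Their choices are described by $\alpha_t\in\prod_i\Delta(A_i)$, and $e(a)$ denotes the point of this set at which all follow the profile $a$. The *path of play* is $y_t=\int_0^t\alpha_s\,ds$. The set $Y$ of paths is compact under uniform convergence on bounded intervals. We write $|\cdot|$ for the maximum norm and $\|y-y'\|=\sup_t|y_t-y'_t|$.

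**Payoffs.** A member of population $i$ who chooses $a_i$ at date $t$ receives $v_i(a_i,t,y,\theta)$. This may depend on the whole path, past and future. Collect these numbers in a vector $v(t,y,\theta)$, and set $v(t,y,m)=\sum_\theta m(\theta)v(t,y,\theta)$ for $m\in\mathbb R_+^\Theta$. For a payoff vector $z$, the *advantage* of the profile $a$ is
$$\Delta_a(z)=\min_{i,\ b\ne a_i}\big(z_i(a_i)-z_i(b)\big).$$
We use three assumptions.

- **(i) Regularity.** $v$ and $\partial_tv$ are continuous (up to $T$, if finite) and bounded by $L$. Replacing $y$ by $y'$ changes each by at most $w(\|y-y'\|)$, where $w\le 2L$ is nondecreasing and $w(0+)=0$.
- **(ii) Dominance.** There are a finite set $D$ of beliefs, profiles $a(d)$ for $d\in D$, and $c>0$ such that $\Delta_{a(d)}(v(t,y,d))\ge c$ for all $t,y,d$. Every profile equals $a(d)$ for some $d$.
- **(iii) Variety.** If $p\neq0$ and $\sum_{a_i}p_i(a_i)=0$ for each $i$, then $\inf_{t,y}p\cdot v(t,y,d)>0$ for some $d\in D$.

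For $T<\infty$, (i) just says that $v$ and $\partial_tv$ are continuous. Condition (ii) asks for the usual dominance regions, which may have arbitrarily small prior probability. Condition (iii) says that news can tilt incentives in every direction. It follows from (ii) when actions are binary, but it is restrictive with more actions.

Both (ii) and (iii) hold if every profile of rankings of the actions prevails, by a fixed margin, in some state. They also hold in *any* game after adding arbitrarily unlikely states with $v\equiv e(a)$, one for each $a$. Appendix B shows that the model nests static population games played in sequence, and the Poisson revision games of KSU.

**Dynamic information policies.** The designer observes $\theta$ and can randomize. A *public policy* commits her to a public message at each date, which may depend on past aggregate play. Players see past play, the messages so far, and possibly public sunspots that are independent of $\theta$ and of her randomization.

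**Strategies and equilibria.** A strategy profile gives $\alpha_t$ as a measurable function of the date and of the messages and sunspots so far. Past play is then itself a function of these. The profile is an *equilibrium* if, for almost every $t$ and almost surely, $\alpha_t$ is supported on actions with the highest conditional expected payoff. This is Nash equilibrium, so our uniqueness results need no refinement.

An *outcome* is a joint distribution $P$ of $(\theta,y)$ with marginal $\mu_0$. A policy *uniquely implements* $P$ if it has an equilibrium and all of its equilibria induce $P$. Convergence of outcomes is weak convergence.

**Obedience.** Let $\mathcal F_t$ be generated by play up to $t$. An outcome is *obedient* if for almost every $t$, all $i$, all $a_i,b\in A_i$, and all $E\in\mathcal F_t$,
$$\mathbb E\Big[\mathbf 1_E\,\alpha_{it}(a_i)\big(v_i(a_i,t,y,\theta)-v_i(b,t,y,\theta)\big)\Big]\ge0.\tag{O}$$
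Any equilibrium of any information structure, public or private, satisfies (O) provided that players see past play. Otherwise date-$t$ movers would gain on average by replacing $a_i$ with $b$ on $E$.

**Designer's problem.** For a continuous $\phi:\Theta\times Y\to\mathbb R$, let
$$\mathrm{OPT}=\sup_{P\text{ obedient}}\mathbb E_P[\phi],\qquad \mathrm{ADV}=\sup_{\text{public policies}}\ \inf_{\text{equilibria}}\mathbb E[\phi],$$
where the second supremum is over policies that have an equilibrium. Thus $\mathrm{ADV}\le\mathrm{OPT}$. Indeed, OPT bounds the value of a designer who can both send private signals and select the equilibrium.

## 3 Optimal dynamic information

We first describe the policy informally. It helps to picture two competing platforms. Ordinarily each consumer wants to join the one that ends up larger, but in two rare states one of them is dominant.

**I. A secret tolerance.** Suppose the designer wants everyone on platform 1. She recommends it and records cumulative disobedience $B_t$. An *ordinary* designer withdraws when $B_t$ reaches an exponential threshold with small mean $\delta$. A *firm* designer never withdraws, and exists only when platform 1 is dominant.

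If she is still speaking, the odds that she is ordinary have been multiplied by $e^{-B_t/\delta}$. Once $B_t$ is a large multiple of $\delta$, obedience is therefore dominant. This caps total disobedience for as long as she speaks. A player just below the cap knows that little further disobedience can occur, so withdrawal is unlikely. Since $\delta$ is small, he also knows that play is close to the target. He obeys, and the cap falls. Finitely many repetitions bring it to zero.

**II. Targets that move.** If the recommendation changes over time, no single state makes it dominant throughout. We therefore use a sequence of firm types, each much rarer than the one before. Each follows the target until the end of the period in which its own dominant profile is recommended, and then reveals itself. Conditional on the designer being firm, the current recommendation is always dominant.

**III. Targets with indifference.** Now suppose she wants an even split, which is the unstable mixed equilibrium. She can recommend the two platforms in rapid alternation. But this perturbs payoffs, and players who were indifferent may now strictly prefer to disobey.

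She repairs incentives by pooling small amounts of dominance states with the target and revealing them later. The cost of the repair depends on how much the required correction *varies* over time. With periods of length $h$, each change of recommendation costs a probability of order $h$. We show that every obedient outcome can be tracked with only $o(1/h)$ changes, so the total cost vanishes.

**IV. Why public messages suffice.** Current aggregate behavior $\alpha_t$ is the left derivative of a path that everyone sees. The share of players taking each action is thus already public, and (O) reduces to optimality under public information.

**Construction of informational puts.**

**Definition 1 (Plans).** A *script* $\omega$ is a right-continuous step function of time, with finitely many steps. Its value is a message that includes a recommended profile. Let $y^\omega$ be the path on which it is obeyed. A *plan* is a finite family $\Omega$ of scripts, with repetition allowed. A *date-$t$ cell* is a maximal subfamily of scripts that agree on $[0,t]$.

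**Definition 2 (Obedient weights and anchors).** Weights $m:\Omega\to\mathbb R_+^\Theta$ are *obedient* if, for every $t$ and every date-$t$ cell $\Gamma$ with current recommendation $a$,
$$\Delta_a\Big(\sum_{\omega\in\Gamma}v(t,y^\omega,m(\omega))\Big)\ge0.$$
Weights $n$ are an *anchor* with margin $g>0$ if, for every such cell and *all* paths $(z^\omega)_{\omega\in\Gamma}$,
$$\Delta_a\Big(\sum_{\omega\in\Gamma}v(t,z^\omega,n(\omega))\Big)\ge g.$$

Take obedient weights $m$ and an anchor $n$ with $\sum_\omega(m(\omega)+n(\omega))=\mu_0$, and take $\delta>0$. They define the following *informational put*.

1. **Draw.** In state $\theta$, the designer is ordinary with script $\omega$ with probability $m(\omega)(\theta)/\mu_0(\theta)$. She is firm with script $\omega$ with probability $n(\omega)(\theta)/\mu_0(\theta)$. She also draws an independent exponential variable $\xi$ with mean $\delta$.
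2. **Recommend.** She reads out the script as time passes. She records $B_t=\int_0^t|\alpha_s-e(a_s)|\,ds$, where $a_s$ is her recommendation at $s$.
3. **Withdraw.** If she is ordinary and $B_t$ reaches $\xi$, she announces that she withdraws and says nothing more.

**Theorem 1.** *Suppose $T<\infty$ and (i)–(iii) hold.*

*(a) **Form.** For every obedient outcome $P$, there are informational puts that uniquely implement outcomes converging to $P$.*

*(b) **Value.** $\mathrm{ADV}=\mathrm{OPT}$ for every continuous $\phi$.*

*Proof.* See Appendix A. ∎

## 4 Robustness and generalizations

We now vary the horizon, what players observe, and their number. Proofs are in Appendix C.

**Finite vs infinite horizon.** An outcome *settles* if, after some fixed date, all players almost surely follow one pure profile, which may be random. The *KSU game* is the Poisson revision game of Appendix B with $T=\infty$, one population, two actions, and strategic complements.

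**Theorem 2.** *Suppose $T=\infty$ and (i) holds, and let $P$ be obedient.*

*(a) If (ii) and (iii) hold and $P$ settles, there is a sequence of public policies, each with an equilibrium, along which every selection of equilibrium outcomes converges to $P$.*

*(b) In the KSU game with a dominance state for each action, both conclusions of Theorem 1 hold.*

*(c) For every $\varepsilon>0$, one can add states of total probability $\varepsilon$, each making some time path of profiles dominant, and find a public policy with a unique equilibrium outcome. Conditional on the original states, this outcome can be coupled with $P$ so that states agree and paths stay within $\varepsilon$ at all dates.*

Part (b) allows non-monotone and state-dependent objectives. Part (c) needs neither (ii) nor (iii), but the added states depend on $P$ and may form a continuum.

**Public vs private information.** When the prior lies in the lower dominance region, KSU only bound the gain from private signals (their Online Appendix II). The gain is zero.

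**Proposition 1.** *In the KSU game with a bounded increasing objective, no obedient outcome is better for the designer than the best equilibrium under public information.*

Theorem 1 of KSU states that, given a dominance state for the preferred action, the best-case and worst-case values of public information coincide. By Proposition 1, private information raises neither.

**Observed vs unobserved play.** Now suppose that a player sees only the date, any sunspots, and a private message. The designer observes what fraction of the recipients of each message take each action. Call an outcome *Bayes correlated* if it satisfies (O) when $E$ is the whole space. By the argument given for (O), every equilibrium of every policy in this setting is Bayes correlated.

**Theorem 3.** *Suppose $T\le\infty$, players do not observe past play, and (i) and (ii) hold. Every Bayes correlated outcome is a limit of outcomes uniquely implemented by private recommendations. Hence best-case and worst-case values coincide for every continuous $\phi$.*

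In particular, take any static population game with dominance states. If its players move in sequence, all of its Bayes correlated equilibria can be approximately and uniquely implemented.

**Continuum vs finite players.** Let $T<\infty$. At each date $kT/N$, for $k=0,\dots,N-1$, let one new player from each population move. His action determines his population's flow until the next date. Define $B$ as $T/N$ times the number of past dates at which somebody disobeyed.

**Proposition 2.** *Fix any put constructed for Theorem 1. For all large $N$, in every sequential equilibrium, all players obey at every history before withdrawal. The resulting outcomes converge to that of the continuum game.*

## 5 Discussion

**Why the static gap disappears.** In a static game, every step of a contagion argument is carried by types who occur with positive probability. The common prior then limits how far contagion can spread from a rare event. Here the steps are carried by histories that occur only if players disobey, so they use up no probability in equilibrium. Staggered moves let the designer respond before disobedience has materially changed payoffs.

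**Implications for information design.** Obedience-based analysis is often criticized for letting the designer choose the equilibrium. In the settings of Theorems 1 and 3, that criticism has no effect on her value. She can solve the linear problem and then make its solution, approximately, the only equilibrium outcome.

**Limits.** Some richness is necessary: a path that is an equilibrium in every state remains one under every policy. We do not know whether Theorem 1 holds without (iii). Nor do we know whether it holds in every infinite-horizon game with observed play and a fixed finite state space. The difficulty is that repairing a target which never settles may deplete the dominance states.

## Appendix A: Proofs

**Preliminaries.** The advantage $\Delta_a$ is superadditive and positively homogeneous, and $|\Delta_a(z)-\Delta_a(z')|\le2|z-z'|$. Write $z\simeq z'$ if $z_i-z_i'$ is constant across actions for each $i$. In that case $\Delta_a(z)=\Delta_a(z')$.

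Given a path, define $\alpha_t=\lim_k k(y_t-y_{t-1/k})$ where the limit exists, and let $\alpha_t$ be a fixed pure profile elsewhere. This version is jointly measurable and $\mathcal F_t$-measurable.

**Lemma 1.** *For each belief $\mu$ there is a path $y$ such that, for almost every $t$, $\alpha_t$ is supported on the best actions under $v(t,y,\mu)$.*

*Proof.* The function $(y',y)\mapsto\int e^{-t}v(t,y,\mu)\cdot dy'_t$ is continuous, and affine in $y'$. Its maximizers over $y'$ define a correspondence with closed graph and nonempty convex values. On a compact convex subset of a locally convex Hausdorff space, such as $Y$, any such correspondence has a fixed point (Glicksberg, 1952). A fixed point maximizes the integrand almost everywhere. ∎

**Lemma 2.** *If $P$ is obedient, then for almost every $t$, almost surely, $\alpha_t$ is supported on the best actions under $W_t=\mathbb E[v(t,y,\theta)\mid\mathcal F_t]$.*

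*Proof.* Apply (O) to the $\mathcal F_t$-event $\{\alpha_{it}(a_i)>0,\ W_{it}(a_i)<W_{it}(b)\}$. ∎

**Lemma 3.** *Under (iii) there is $C$ with the following property. For every date $t$, paths $(z^d)_{d\in D}$, and payoff vector $x$, there are $n_d\ge0$ with $\sum_dn_d\le C|x|$ and $\sum_dn_d\,v(t,z^d,d)\simeq x$.*

*Proof.* Let $H$ be the space of vectors that sum to zero in each population. The function $p\mapsto\max_d\inf_{t,y}p\cdot v(t,y,d)$ is continuous, homogeneous, and positive on $H\setminus\{0\}$. It is therefore at least $|p|_1/C$ on $H$, for some $C$.

For $x\ne0$ and $p\in H$, this gives $p\cdot x/(C|x|)\le\max_dp\cdot v(t,z^d,d)$. By separation, the orthogonal projection of $x/(C|x|)$ on $H$ is a convex combination of the projections of the vectors $v(t,z^d,d)$. ∎

**Outline of proof.** Step 1 shows that a put with small $\delta$ forces obedience. Step 2 approximates the target by pure recommendations that seldom change. Step 3 restores exact obedience, Step 4 adds an anchor, and Step 5 matches the prior.

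Steps 2–4 do not use full support of the prior. We write them so that they also cover outcomes that settle. If $T<\infty$, put $S=T$. If $T=\infty$ and $P$ settles, let $S$ be strictly later than the settling date, so that the final profile $a_\infty$ is $\mathcal F_S$-measurable.

### Step 1. Contagion

Given $g>0$, choose $\kappa$, then an integer $J$, then $\delta>0$, so that
$$\kappa=\frac g{16L},\qquad 2Le^{-J\kappa}\le\frac g2,\qquad 2w(2J\kappa\delta)\le\frac g4.\tag{1}$$
Fix a strategy profile. For each script and each realization of the sunspots, compute $B_t$ along the play that results if the designer never withdraws.

**Lemma 4.** *Suppose that under every strategy profile, at almost every history before withdrawal, the gain from obeying rather than taking any other action is a positive multiple of*
$$G=G^F+e^{-B_t/\delta}G^O,\qquad\text{where } G^F\ge g\text{ and }G^O\ge-2L.$$
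*Suppose also that whenever $\sup_tB_t\le\bar B$ almost surely for a constant $\bar B$,*
$$G^O\ge-\frac g4-2w(\bar B)-\frac{4L(\bar B-B_t)}\delta.\tag{2}$$
*Then obedience is an equilibrium, and in every equilibrium $B\equiv0$ almost surely.*

*Proof.* Fix an equilibrium. Let $H(j)$ be the claim that, almost surely, everyone obeys at almost every date with $B_t\ge j\kappa\delta$. If $B_t\ge J\kappa\delta$, then $G\ge g-2Le^{-J\kappa}>0$. So $H(J)$ holds.

Assume $H(j+1)$, where $0\le j<J$. The function $B$ is absolutely continuous, starts at zero, and has zero derivative almost everywhere on $\{B\ge(j+1)\kappa\delta\}$. Hence it never exceeds $\bar B=(j+1)\kappa\delta$. If $B_t\ge j\kappa\delta$, then (1) and (2) give
$$G^O\ge-\frac g4-\frac g4-4L\kappa=-\frac{3g}4.$$
So $G\ge g/4$, and $H(j)$ holds. By induction $H(0)$ holds, which gives $B\equiv0$.

Conversely, if everyone obeys, (2) with $\bar B=0$ gives $G>0$. ∎

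We verify the hypotheses for a put whose anchor has margin $g$. Before withdrawal, a date-$t$ player knows the cell $\Gamma$, and $B_t$ is the same for all scripts in it. His posterior is proportional to $n(\omega)(\theta)$ on firm types and to $e^{-B_t/\delta}m(\omega)(\theta)$ on ordinary types, for $\omega\in\Gamma$. Let $G^F$ and $G^O$ be his expected gains against these types, weighted by $n$ and $m$ respectively.

With a firm designer, the path depends only on the script and the sunspots. The anchor property thus gives $G^F\ge g$. Since $m$ has mass at most one, $G^O\ge-2L$.

Now suppose $B\le\bar B$. If each path were exactly $y^\omega$, obedience of $m$ would give $G^O\ge0$. Absent withdrawal the actual path is within $\bar B$ of $y^\omega$, which costs at most $2w(\bar B)$. By memorylessness, a later withdrawal has conditional probability at most $(\bar B-B_t)/\delta$, and it changes the gain by at most $4L$. This proves (2).

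The put therefore uniquely implements the outcome that assigns probability $(m(\omega)+n(\omega))(\theta)$ to $(\theta,y^\omega)$, summed over $\omega$.

### Step 2. Pure recommendations that seldom change

The next lemma uses the steering rule of Blackwell (1956).

**Lemma 5.** *For $T\le\infty$ and $\varepsilon>0$, there are jointly measurable, $\mathcal F_t$-measurable profiles $\bar a_t$ with $\alpha_{it}(\bar a_{it})>0$ for all $i$, whose path $\bar y$ satisfies $\|\bar y-y\|\le\varepsilon$ for every $y$.*

*Proof.* Partition time by dates $0=u_0<u_1<\cdots$ with $2|I|\sum_k(u_{k+1}-u_k)^2\le\varepsilon^2$. Let $Z=y-\bar y$. On $[u_k,u_{k+1})$, let $\bar a_{it}$ be the action in the support of $\alpha_{it}$ with the largest coordinate of $Z_{u_k}$, breaking ties in a fixed order.

Then $Z_{u_k}\cdot(\alpha_t-e(\bar a_t))\le0$. Hence $|Z_t|_2^2\le|Z_{u_k}|_2^2+2|I|(t-u_k)^2$ on this interval. Sum over $k$. ∎

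We now sample on a randomly shifted grid, a device from Doob (1953). Let $h=S/K$ and $t_k=kh$, and call $[t_{k-1},t_k)$ *period $k$*. For a shift $\sigma\in[0,h)$, put
$$s_k=t_{k-1}+\sigma,\qquad \hat a_k=\bar a_{s_k},\qquad \chi_k=\mathbf 1\{\hat a_k\ne\hat a_{k+1}\}.$$
Let $\hat y$ be the path that plays $\hat a_k$ in period $k$, and plays $a_\infty$ after $S$ if $T=\infty$.

**Lemma 6.** *For all large $K$ there is a shift such that the conclusion of Lemma 2 holds at every $s_k$, and*
$$\mathbb E\|\hat y-y\|+h\,\mathbb E\sum_{k<K}\chi_k\le2\varepsilon.\tag{3}$$

*Proof.* Let $\pi(u)=\int P(\bar a_t\ne\bar a_{t+u})\,dt$, integrating over those $t$ with $t,t+u\in[0,S)$. Continuity of translation in $L^1$ and bounded convergence give $\pi(u)\to0$ as $u\to0$.

Average over a uniform $\sigma$. The mean of $h\,\mathbb E\sum_k\chi_k$ is $\pi(h)$. The distance $\|\hat y-\bar y\|$ is at most the length of time on which the two paths use different profiles, so its mean is at most $h^{-1}\int_{-h}^h\pi(u)\,du$. Both means tend to zero. For large $K$, (3) therefore holds on a set of shifts of positive measure, and Lemma 2 excludes only a null set. ∎

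If $E$ is an event determined by $\hat a_1,\dots,\hat a_k$ on which $\hat a_k=a$, then $E\in\mathcal F_{s_k}$. Thus
$$\Delta_a\big(\mathbb E[\mathbf 1_E\,v(s_k,y,\theta)]\big)\ge0.\tag{4}$$

### Step 3. Restoring obedience

**Lemma 7.** *There are plans with obedient weights whose induced measures on $\Theta\times Y$ converge to $P$.*

*Proof.* Call a *leaf* any value $\ell$ of $(\hat a_1,\dots,\hat a_K)$, together with $a_\infty$ if $T=\infty$, that has probability $q_\ell>0$. Its *main script* announces these profiles in turn and has weight $P(\theta=\cdot\,,\ell)$.

Fix a leaf, and define
$$f(t)=\mathbb E[v(t,\hat y,\theta)-v(t,y,\theta)\mid\ell],\qquad\eta=\mathbb E[w(\|\hat y-y\|)\mid\ell].$$
By (i), $|f|\le\eta$, $|f'|\le\eta$, and $\eta\le2L$.

*Added scripts.* For each $k\le K$ and $d\in D$, add a script of *index* $k$. It copies the main script before $t_k$. From $t_k$ on, if any time remains, it sends a message used by no other script and recommends $a(d)$. Its weight is $q_\ell\,n_{k,d}\,d$, where $n_{k,d}\ge0$ is chosen below.

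If $T=\infty$, also add a copy of the main script, of index $K+1$. Its weight is $q_\ell(2\eta/c)d$, for some $d$ with $a(d)=a_\infty$.

Let $q_\ell M_k$ be the total mass of this leaf's added scripts of index at least $k$. Let $R_k(t)$ equal $f(t)$ plus $q_\ell^{-1}\sum v(t,y^\omega,m(\omega))$, summed over those scripts. Then
$$|R_k|,\ |R_k'|\le\eta+LM_k.\tag{5}$$

*Choice of weights.* Take $h$ so small that $8CLh\le1$, and set
$$C_1=C+\frac{2(1+CL)}c,\qquad Q_k=2(3+2LC_1)(1+4CLh)^{K-k},\qquad\beta_k=2LhQ_k.$$
For $k=K,K-1,\dots,1$, use Lemma 3 to choose $(n_{k,d})_d$ so that
$$R_k(t_k)\simeq\beta_k\,e(\hat a_k).\tag{6}$$
For $k=K$, the vector to be generated is $\beta_Ke(\hat a_K)-R_{K+1}(S)$. By (5) and $M_{K+1}\le2\eta/c$,
$$M_K\le C\beta_K+C_1\eta.\tag{7}$$
For $k<K$, it is $\beta_ke(\hat a_k)-\beta_{k+1}e(\hat a_{k+1})+R_{k+1}(t_{k+1})-R_{k+1}(t_k)$. Hence
$$M_k-M_{k+1}\le C\big[\beta_k-\beta_{k+1}+\beta_{k+1}\chi_k+h(\eta+LM_{k+1})\big].\tag{8}$$

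*A uniform bound.* We claim that $3+M_k\le Q_k$. For $k=K$, (7) gives $3+M_K\le Q_K/2+Q_K/4$.

Suppose the claim holds at $k+1$. Then $\beta_k-\beta_{k+1}\le LhQ_{k+1}$, $\beta_{k+1}\chi_k\le2LhQ_{k+1}$, and $h(\eta+LM_{k+1})\le LhQ_{k+1}$. So (8) gives $M_k-M_{k+1}\le4CLhQ_{k+1}=Q_k-Q_{k+1}$, which proves the claim.

*Obedience.* A script that has branched off forms its own cell and recommends a dominant profile. Any other cell at a date $t$ in period $k$ corresponds to an event $E$ that fixes $\hat a_1,\dots,\hat a_k$. Its payoff vector is
$$\mathbb E[\mathbf 1_E\,v(t,y,\theta)]+\sum_{\ell\subseteq E}q_\ell R_k^\ell(t).$$
By (4) and $|t-s_k|\le h$, the advantage of $\hat a_k$ in the first term is at least $-2Lh\,P(E)$. By (5), (6), and the uniform bound, its advantage in each $R_k^\ell(t)$ is at least
$$\beta_k-2h(\eta+LM_k)\ge2Lh(Q_k-2-M_k)\ge2Lh.$$
By superadditivity, the total advantage is nonnegative.

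If $T=\infty$ and $t\ge S$, the remaining cells each consist of a main script and its copy. The payoff vector is $\mathbb E[\mathbf 1_\ell\,v(t,y,\theta)]+q_\ell R_{K+1}(t)$. The advantage of $a_\infty$ in the first term is nonnegative, by Lemma 2 and continuity in $t$. In $R_{K+1}(t)$ it is at least $-2\eta+c(2\eta/c)=0$.

*The added mass is small.* Iterating (8), starting from (7), gives
$$M_1\le e^{CLS}\Big[C\beta_1\Big(1+\sum_{k<K}\chi_k\Big)+(C_1+CS)\eta\Big].$$
Also $\beta_1\le4L(3+2LC_1)e^{4CLS}h$. Summing over leaves, the added mass is at most a constant, independent of $h$ and $\varepsilon$, times
$$h+h\,\mathbb E\sum_{k<K}\chi_k+\mathbb E\,w(\|\hat y-y\|).$$
By (3), this vanishes as $\varepsilon,h\to0$. The main scripts induce the law of $(\theta,\hat y)$, which converges to $P$. ∎

### Step 4. Adding an anchor

**Lemma 8.** *Every plan can be enlarged so that it has an anchor of arbitrarily small mass. Obedient weights, extended by zero, remain obedient.*

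*Proof.* Choose dates $0=t_0<\dots<t_K=T$ such that all scripts are constant in each period $[t_{k-1},t_k)$. For each script $\omega$ and each $k$, pick $d\in D$ such that $a(d)$ is the recommendation of $\omega$ in period $k$. Add a script $\omega^k$ that copies $\omega$ before $t_k$, and afterwards recommends $a(d)$ with a message of its own. Give it anchor weight $\zeta^kd$, where $\zeta\in(0,1)$ satisfies $2L\zeta/(1-\zeta)\le c/2$.

After branching, $\omega^k$ has advantage at least $c\zeta^k$ on any path. Any other cell in period $k$ consists of original scripts $\omega$ and their copies $\omega^j$ with $j\ge k$. On any paths, the copies of each $\omega$ contribute an advantage of at least
$$c\zeta^k-2L\sum_{j>k}\zeta^j\ge c\zeta^k/2.$$
So $g=c\zeta^K/2$ is a margin. The total mass tends to zero with $\zeta$. The last claim is immediate. ∎

### Step 5. Matching the prior

Let $\mathcal K\subseteq\mathbb R_+^\Theta$ be the set of total weights $\sum_\omega(m(\omega)+n(\omega))$ of plans with obedient weights and an anchor. Weights can be rescaled, and two plans can be combined by giving them distinct opening messages. So $\mathcal K$ is a convex cone.

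Apply Steps 2–4 to the path that Lemma 1 provides when $\theta$ is known. This shows that the closure of $\mathcal K$ contains every unit vector, and hence all of $\mathbb R_+^\Theta$. A convex set in $\mathbb R^\Theta$ contains the interior of its closure. So $\mathcal K$ contains every strictly positive vector.

Now apply Steps 2–4 to $P$. We obtain anchored plans whose measures converge to $P$, so their total weights $\mu_j$ converge to $\mu_0$. Fix $\gamma>0$. For large $j$, the vector $(1+\gamma)\mu_0-\mu_j$ is strictly positive. Combine the $j$th plan with one that has this total weight, and divide all weights by $1+\gamma$.

The result has total weight $\mu_0$, and by Step 1 its outcome is uniquely implemented. Letting $j\to\infty$ and then $\gamma\to0$ proves Theorem 1(a). Part (b) follows from continuity of $\phi$. ∎

## Appendix B: Examples of nested games

**Static population games.** Let $u_i(a_i,x,\theta)$ be continuous in the action distribution $x$. Set $T=1$ and $v_i=u_i(a_i,y_1,\theta)$. Then (i) holds. The Bayes correlated equilibria of the static nonatomic game, as defined by Koessler, Scarsini, and Tomala (2025), are exactly our Bayes correlated outcomes in which $\alpha_t$ is constant over time.

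**Poisson revision games.** Players revise at rate $\lambda$, discount at rate $r>0$, and receive continuous flow payoffs $u_i(a_i,x_t,\theta)$. The distribution of current actions solves $\dot x_t=\lambda(\alpha_t-x_t)$ from a given $x_0$. If $T<\infty$, revisions stop at $T$ and payoffs continue to accrue.

As in KSU, messages respond only to aggregate play. A choice therefore matters only until the player's next revision, and
$$v(t,y,\theta)=\int_t^Te^{-(r+\lambda)(s-t)}u(x_s,\theta)\,ds+\frac{e^{-(r+\lambda)(T-t)}}r\,u(x_T,\theta),$$
where the last term is absent if $T=\infty$.

Integration by parts gives $\sup_t|x_t-x'_t|\le2\lambda\|y-y'\|$. Also $\partial_tv=(r+\lambda)v-u(x_t,\theta)$. So (i) holds. Conditions (ii) and (iii) pass from $u$ to $v$, because $v$ integrates $u$ against a measure of mass at least $1/(r+\lambda)$. For Theorem 3, revisions should be read as replacement by new players, who have seen no earlier messages.

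## Appendix C: Proofs for Section 4

**Proof of Theorem 2(a).** Steps 2–4 give anchored plans converging to $P$. Scale them, by factors tending to one, so that their total weights are at most $\mu_0$. On the leftover weight, the designer announces at date 0 that she will stay silent. Lemma 1 provides an equilibrium after this announcement, whose probability tends to zero. Otherwise Step 1 determines play. ∎

**Proof of Theorem 2(b).** Let $x_t$ be the share playing action 1, and let $V_t=v(1,t,y,\theta)-v(0,t,y,\theta)$. Let $U^1(x,\theta)$ and $U^0(x,\theta)$ be the values of $V_t$ when $x_t=x$ and all later movers choose 1 or 0, respectively. Extend them linearly to weights. By complementarity, both increase in $x$, and $U^0(x_t,\theta)\le V_t\le U^1(x_t,\theta)$.

Call a split $\mu=m^1+m^0$ into nonnegative weights *valid at $x$* if
$$U^1(x,m^1)\ge0\ge U^0(x,m^0).$$
Its *value* is $U^1(x,m^1)+U^0(x,m^0)$. Playing 1 forever on $m^1$ and 0 forever on $m^0$ is then obedient, because $x$ moves in the direction that reinforces each inequality. Valid splits form a convex set. Since $U^0\le U^1$, at least one of $(\mu,0)$ and $(0,\mu)$ is valid.

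Fix an obedient $P$ and a date $S$. We claim that, almost surely, the posterior given $\mathcal F_S$ has a valid split at $x_S$ with value $\mathbb E[V_S\mid\mathcal F_S]$.

Let $\tau=\inf\{t>S:y_t(1)>y_S(1)\}$. Let $\mu_t$ be the right-continuous posterior under the usual augmentation of $(\mathcal F_t)$. At all but countably many dates, it agrees almost surely with the posterior given $\mathcal F_t$. By Lemma 2 and Fubini's theorem, almost surely, $U^1(x_t,\mu_t)\ge0$ at almost every date with $\alpha_t(1)>0$.

On $\{\tau<\infty\}$, such dates accumulate at $\tau$ from the right. So $U^1(x_\tau,\mu_\tau)\ge0$. Since $x_\tau\le x_S$, also $U^1(x_S,\mu_\tau)\ge0$. Put
$$m^1=P(\theta=\cdot\,,\tau<\infty\mid\mathcal F_S),\qquad m^0=P(\theta=\cdot\,,\tau=\infty\mid\mathcal F_S).$$
Optional sampling gives $m^1=\mathbb E[\mathbf 1_{\tau<\infty}\,\mu_\tau\mid\mathcal F_S]$, and therefore
$$U^1(x_S,m^1)\ge0.\tag{9}$$

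On $\{\tau=\infty\}$, everyone chooses 0 after $S$. This split therefore has value at least $\mathbb E[V_S\mid\mathcal F_S]$. If it is not valid, then $U^0(x_S,m^0)>0$, and $(m^1+m^0,0)$ is valid with a weakly higher value. Symmetrically, some valid split has value at most $\mathbb E[V_S\mid\mathcal F_S]$. An $\mathcal F_S$-measurable mixture of the two proves the claim.

Let $P^S$ follow $P$ up to $S$ and then use this split. For $t<S$, $V_t$ depends on play after $S$ only through the term $e^{-(r+\lambda)(S-t)}V_S$, whose conditional expectation is unchanged. So $P^S$ is obedient. It settles, and it converges to $P$ as $S\to\infty$.

The two dominance states give (ii), and hence (iii). Each known state admits an obedient path on which everyone always takes the same action. Steps 1–5 therefore apply to each $P^S$, with these paths in place of those from Lemma 1. A diagonal sequence completes the proof. ∎

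**Proof of Theorem 2(c).** Apply Lemma 5 with an error $\varepsilon'\le\varepsilon$ such that $2w(\varepsilon')\le\varepsilon/4$. In an original state $\theta$, the designer is ordinary and draws $y$ from $P(\cdot\mid\theta)$. An added state is a path $y$ drawn from the marginal of $P$. In that state date-$t$ payoffs are $e(\bar a_t(y))$, and the designer is firm.

At date $t$ she announces the drawn value $y_t$ and recommends $\bar a_t(y)$. Withdrawal works as before. Scripts have the same law under both types, so we may normalize gains to have $G^F=\varepsilon$.

Against an ordinary designer, Lemma 2 shows that the expected gain would be nonnegative if play were $y$. The estimates of Step 1 then give (2) with $g=\varepsilon$, where the term $g/4$ absorbs the additional loss $2w(\varepsilon')$. By Lemma 4, play is $\bar y$ in every equilibrium. ∎

**Proof of Proposition 1.** Inequality (9) did not use dominance states. Apply it with $S=0$, and let $p$ be the mass of $m^1$. With probability $1-p$, everyone always chooses 0. The designer's payoff is thus at most $p$ times her payoff from the all-1 path plus $1-p$ times her payoff from the all-0 path.

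A public signal at date 0 can split the prior into $m^1$ and $m^0$. By (9), the all-1 path is an equilibrium after $m^1$. Any equilibrium after $m^0$ is at least as good for her as the all-0 path. So public information attains the bound. ∎

**Proof of Theorem 3.** Let $P$ be Bayes correlated and fix $\varepsilon\in(0,1)$. Choose $\varepsilon'>0$ so that $\nu=\varepsilon\mu_0-\varepsilon'\sum_{d\in D}d$ is strictly positive. The designer draws her type and a target path, jointly with $\theta$, as follows.

- The ordinary type has measure $P^O$. This is $(1-\varepsilon)P$ plus weight $\nu$ on the path that Lemma 1 provides for the belief proportional to $\nu$. By linearity, $P^O$ satisfies the Bayes correlated inequalities.
- For each $d\in D$, the firm type has weight $\varepsilon'd$ on the path that always plays $a(d)$.

Let $\alpha_t$ be the flow of the target path. She assigns private recommendations at random, with frequencies
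$$\rho_t=(1-\zeta e^{-t})\,\alpha_t+\zeta e^{-t}\cdot\text{uniform}.$$
Let $\sigma_{it}(a_i)$ be the share of those told $a_i$ who comply, and define
$$B_t=\int_0^t\max_{i,a_i}\big(1-\sigma_{is}(a_i)\big)\,ds.$$
The ordinary type withdraws when $B_t$ reaches $\xi$.

Every recommendation is sent to a positive share of players, so the designer observes $B_t$. Moreover, compliance rates depend only on the date and the sunspots. Hence, before withdrawal, $B_t$ does not depend on the state, her type, or the target. The gain from obeying $a_i$, multiplied by the probability of being told $a_i$, thus has the form $G^F+e^{-B_t/\delta}G^O$, with $G^O\ge-2L$.

Some $d$ has $a_i(d)=a_i$, and it sends $a_i$ with frequency at least $1-\zeta$. Any $d$ with $a_i(d)\neq a_i$ sends it with frequency at most $\zeta$. For small $\zeta$,
$$G^F\ge\varepsilon'\big((1-\zeta)c-2L\zeta|D|\big)\ge\varepsilon'c/2=:g.$$

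If frequencies and play both equalled the target, the inequalities for $P^O$ would give $G^O\ge0$. Using the frequencies $\rho_t$ costs at most $2L\zeta$. Replacing the target by the path of $\rho$ costs at most $2w(\zeta)$. Absent withdrawal, actual play is within $\bar B$ of that path, so the remaining losses are as in Step 1.

Choose $\zeta$ with $2L\zeta+2w(\zeta)\le g/4$. Then (2) holds, and by Lemma 4 everyone obeys. With probability $1-\varepsilon$, the state and target are drawn from $P$ and play is within $\zeta$ of the target. Let $\varepsilon,\zeta\to0$. ∎

**Proof of Proposition 2.** Put $h=T/N$, and let $C_0$ bound the number of steps in any script. Players have no private information, so beliefs before withdrawal are as in Step 1. We show by downward induction on $j$ that everyone obeys whenever $B\ge j\kappa\delta$.

For $j=J$, use backward induction on dates. If all later players obey, a player's own choice moves the path under a firm designer by at most $h$. Whatever his contemporaries do, his weighted gain from obeying is at least $g-w(h)-2Le^{-J\kappa}$. This is positive for large $N$.

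Now assume the claim for $j+1$, and let $j\kappa\delta\le B<(j+1)\kappa\delta$. Whatever is played now, disobedience absent withdrawal never exceeds $(j+1)\kappa\delta+h$. The path is then within $J\kappa\delta+(C_0+1)h$ of the script's path, which is at most $2J\kappa\delta$ for large $N$. A later withdrawal has probability at most $\kappa+h/\delta$.

On the scripts' own paths, the weighted gain is at least $g$. By (1), the actual gain is at least
$$g-2w(2J\kappa\delta)-4L(\kappa+h/\delta)\ge g/2-4Lh/\delta,$$
which is positive for large $N$. This completes the induction. Obedient play is within $C_0h$ of $y^\omega$, which gives convergence. ∎
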